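\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\gap{\operatorname{gap}}
\def\Var{\operatorname{Var}}
\def\Ent{\operatorname{Ent}}
\def\fz{\varphi}
\def\lz{\lambda}
\def\ul{\underline{\lambda}}
\def\vz{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large Criteria for the Spectral Gap of Zero-Range Processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two criteria are presented for the spectral gap of the zero-range process on the
complete graph. If the jump rate $g$ is Lipschitz or nondecreasing, the gap is
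bounded below uniformly in the numbers of sites and particles iff
$g(l)-g(k)\ge c(l-k)-A\sqrt{g(l)}$ for some $c,A>0$ and all $l\ge k$. The same
condition characterizes the density-independent diffusive gap on cubes, and so it
is the exact form of the sufficient condition of Landim, Sethuraman and Varadhan.
At a fixed density, we only ask that the increments of $g$ be bounded below, which
allows bounded rates with no monotonicity or regularity. The gap then converges to
that of a single birth--death process, and the limit is positive iff the fugacity
is below an explicit threshold. This threshold may be strictly smaller than the
one for condensation. The criteria are illustrated by examples.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}: 60K35, 60J27, 82C22}

\noindent{\small {\it Key words and phrases}. Zero-range process; spectral gap;
birth--death process; duality; Hardy inequality; Bochner identity.}

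\section{Introduction}

The zero-range process, introduced by Spitzer \cite{spi}, is one of the basic
conservative particle systems: a site holding $k$ particles expels one of them at
rate $g(k)$. Its spectral gap is a standard input in the study of hydrodynamic
limits and fluctuations. By a theorem of Hermon and Salez \cite{hs}, a lower bound
on the complete graph passes to every other geometry, and so the central question
is which functions $g$ produce a gap on the complete graph. Thirty years after the
work of Landim, Sethuraman and Varadhan \cite{lsv}, the answers we know of are still
sufficient conditions or estimates for special families. Even for bounded $g$, the
characterization of the gap is mentioned as an open problem in the recent notes
\cite[\S 12.4]{set}. The known results are reviewed after the statements in the next
section.

This paper answers the question in two regimes, uniformly in the density and at a
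fixed density. Three known tools are used: (i) the Bochner-type identity of Boudou,
Caputo, Dai Pra and Posta \cite{bcdp}; (ii) the duality of birth--death processes
due to Karlin and McGregor \cite{km} (see \cite[\S 3]{chen} for its isospectral
form), together with the discrete Hardy inequality; and (iii) localization by a
quadratic partition of unity \cite[\S 3.1]{cfks}. In \cite{bcdp} the second-order
term of the identity is discarded. We keep it, as Helffer \cite{hel} and Ledoux
\cite{led} did for spin systems without a conservation law. The new point is that,
after localization, the other sites act on a given site as a reservoir of constant
fugacity, and the resulting one-site operator is exactly the dual of a birth--death
process. Neither a local limit theorem nor an induction on the volume is needed.

The results and examples are stated in \S\ref{s2}. The reduction to one site is
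carried out in \S\ref{s3}. The uniform estimates are proved in \S\ref{s4} and
\S\ref{s5}, and the limit at fixed density in \S\ref{s6}. The extension to other
graphs and the proofs of the examples are left to \S\ref{s7}.

\section{Main results}\label{s2}

Let $g(0)=0$ and $g(k)>0$ for $k\ge1$. Put
$$\Delta g(k)=g(k+1)-g(k)\ \ (k\ge0),\qquad w(0)=1,\qquad w(k)=\frac1{g(1)\cdots g(k)}.$$
For $L\ge2$ let $\Omega_N=\{\eta\in\mathbb Z_+^L:\sum_x\eta_x=N\}$, and let $e_x$ be
the configuration with a single particle at $x$. The zero-range process on the
complete graph has generator
$$\mathscr Lf(\eta)=\frac1L\sum_{x,y=1}^Lg(\eta_x)\big[f(\eta-e_x+e_y)-f(\eta)\big],
\qquad \eta\in\Omega_N.$$
It is reversible for the probability $\nu_{L,N}$ proportional to
$w(\eta):=\prod_xw(\eta_x)$. For $N\ge1$, denote by $\gap(L,N)$ the smallest nonzero
eigenvalue of $-\mathscr L$. Let $\fz_c$ be the radius of convergence of
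$Z(\fz)=\sum_kw(k)\fz^k$. Except in Example \ref{e5}, we always assume that
\begin{equation}\label{H}
\fz_c>0\qquad\text{and}\qquad \Delta g\ge-M\ \text{ for some constant }M\ge0.
\end{equation}
The second condition holds if $g$ is bounded, or nondecreasing, or Lipschitz (that
is, $\sup|\Delta g|<\infty$).

When $Z(\fz)<\infty$, define $\mu_\fz(k)=w(k)\fz^k/Z(\fz)$, and let $R(\fz)$ and
$\sigma^2(\fz)$ be its mean and variance. Since $\fz R'=\sigma^2$, the function $R$
increases from $[0,\fz_c)$ onto an interval $[0,\rho_c)$. Its inverse, the fugacity,
is denoted by $\Phi$. If $\rho_c<\infty$, then $\fz Z'/Z\le\rho_c$, which forces
$\fz_c<\infty$, $Z(\fz_c)<\infty$ and $R(\fz_c)=\rho_c$. In this case we set
$\Phi(\rho)=\fz_c$ for $\rho\ge\rho_c$.

\begin{theorem}\label{t1}
Let $g$ be Lipschitz or nondecreasing. Then the following are equivalent.
\begin{itemize}
\item[(1)] $\inf_{L\ge2,\,N\ge1}\gap(L,N)>0$.
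\item[(2)] $\fz_c=\infty$ and $\sup_{\fz>0}\sigma^2(\fz)/\fz<\infty$.
\item[(3)] There are constants $c,A>0$ such that
\begin{equation}\label{crit}
g(l)-g(k)\ge c\,(l-k)-A\sqrt{g(l)},\qquad l\ge k\ge0.
\end{equation}
\end{itemize}
\end{theorem}

Condition (2) says that the diffusion coefficient $\Phi'$ of the hydrodynamic equation
is bounded away from zero on $(0,\infty)$. For Lipschitz rates, the hypothesis of
\cite{lsv} amounts to \eqref{crit} with a constant in place of $A\sqrt{g(l)}$. Under
that hypothesis, the uniform gap was proved in \cite{lsv} for cubes and by Caputo
\cite{cap04} for the complete graph. The bound $\gap(L,N)\ge\inf\Delta g$ is in
\cite{bcdp}. Theorem \ref{t1} shows that $g$ may stay flat or decrease on intervals
of length of order $\sqrt g$, and on no longer ones.

For the second criterion, consider the birth--death process on $\mathbb Z_+$ with
constant birth rate $\fz>0$ and death rates $g(k)$. When $Z(\fz)<\infty$, its spectral
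gap is
$$\lz(\fz)=\inf_f\frac{D_\fz(f)}{\Var_{\mu_\fz}(f)},\qquad
D_\fz(f)=\fz\sum_{k\ge0}\mu_\fz(k)\big(f(k+1)-f(k)\big)^2,$$
where $f$ runs over the nonconstant functions which are eventually constant. Define
$$\fz_*=\sup_{n\ge1}\,\inf_{k\ge0}\big[g(k+1)\cdots g(k+n)\big]^{1/n},\qquad
\ul=\inf_{0<\fz<\fz_c}\lz(\fz).$$

\begin{theorem}\label{t2}
Let $L\to\infty$ and $N/L\to\rho\in(0,\infty)$.
\begin{itemize}
\item[(1)] We have $\lim\gap(L,N)=\lz(\Phi(\rho))$.
\item[(2)] The limit is positive iff $\Phi(\rho)<\fz_*$. It is zero for $\rho\ge\rho_c$.
\end{itemize}
\end{theorem}

The order of the gap was found by Morris \cite{mor} for constant rates, by Nagahata
\cite{nag} for $g(k)=k^\gamma$ with $0<\gamma<1$, and by Tran \cite{tra}, at bounded
density, for rates increasing sublinearly to infinity. These results concern monotone
rates and hold up to multiplicative constants. Theorem \ref{t2} needs only \eqref{H}
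and identifies the constant.

Theorem \ref{t1} rests on the next two estimates.

\begin{theorem}\label{t3}
\begin{itemize}
\item[(1)] Let $|\Delta g|\le M$. Then
$$\gap(L,N)\ge\ul-\frac{9M}{\sqrt L},\qquad L\ge2,\ N\ge1,$$
and $\lim_{L\to\infty}\inf_N\gap(L,N)=\ul$.
\item[(2)] Let $g$ be nondecreasing. Then
$\gap(L,N)\ge\frac18\min_{1\le n\le N}\gap(2,n)$.
\end{itemize}
\end{theorem}

Part (2) may be compared with the reduction of Caputo \cite{cap08} and Sasada
\cite{sas}, which requires an additional estimate for an auxiliary process on three
sites.

We now turn to other graphs. Let $P$ be a symmetric irreducible stochastic matrix on
$L$ sites, and $\gamma(P)$ the spectral gap of $I-P$. Replace $1/L$ by $P(x,y)$ in the
definition of $\mathscr L$, and write $\gap_P(N)$ for the resulting gap. It is proved
in \cite[\S2 and \S3.2]{hs} that
\begin{equation}\label{HS}
\gap(L,N)\le\frac{\gap_P(N)}{\gamma(P)}\le
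V(L,N):=\frac{\nu_{L,N}(g(\eta_1))}{\Var_{\nu_{L,N}}(\eta_1)}.
\end{equation}

\begin{corollary}\label{c1}
Let $(P_L)$ be such matrices, indexed by an infinite set of sizes $L$.
\begin{itemize}
\item[(1)] If $g$ is Lipschitz or nondecreasing, then
$\inf_{L,N}\gap_{P_L}(N)/\gamma(P_L)>0$ iff \eqref{crit} holds.
\item[(2)] Let $N/L\to\rho\in(0,\infty)$. Then $\gap_{P_L}(N)$ is of exact order
$\gamma(P_L)$ if $\Phi(\rho)<\fz_*$, and is $o(\gamma(P_L))$ if $\rho>\rho_c$. If
$\Phi(\rho)\ge\fz_*$, then $\gap_{P_L}(N)\to0$.
\end{itemize}
\end{corollary}

\begin{remark}
For the nearest-neighbor walk on a cube of side $\ell$, $\gamma(P)$ is of order
$\ell^{-2}$. Thus \eqref{crit} is necessary and sufficient for the conclusion of
\cite{lsv}. At fixed density, part (2) of the corollary is a complete criterion on
expanders. On cubes, it decides whether the gap is diffusive at every $\rho\ne\rho_c$
provided $\fz_*=\fz_c$, for instance if $g$ is periodic or has a positive limit. We do
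not determine the order on cubes when $\Phi(\rho)\ge\fz_*$ and $\rho\le\rho_c$.
\end{remark}

The first two examples illustrate Theorem \ref{t2}.

\begin{example}\label{e1}
Let $g(k)\ge1$ for $k\ge1$ and $g(k)\to1$, for instance $g(k)=1+b/k$ with $b\ge0$. Then
$\lim\gap(L,N)=\big(1-\sqrt{\Phi(\rho)}\,\big)^2$. For constant rates the limit is
$\big(1-\sqrt{\rho/(1+\rho)}\,\big)^2$.
\end{example}

\begin{example}\label{e2}
For $k\ge1$, let $g(k)=1$ if $k\in\bigcup_{j\ge1}[j^3,j^3+j]$, and $g(k)=2$ otherwise.
Then $\rho_c=\infty$, so there is no condensation. Nevertheless the limit of the gap
is positive iff $\rho<R(1)$, and $R(1)<\infty$.
\end{example}

The next two examples are outside the scope of \cite{lsv,cap04,bcdp}. The last one
shows that some assumption on the increments is needed in Theorem \ref{t1}.

\begin{example}\label{e3}
Let $g(k)=k+bk^\alpha(1+\sin k^{1-\alpha})$, where $0<\alpha<1$ and $b(1-\alpha)>1$.
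Then $\inf_{L,N}\gap(L,N)>0$ iff $\alpha\le1/2$.
\end{example}

\begin{example}\label{e4}
Let $g(k)=\lfloor k^{1/j}\rfloor^j$ for an integer $j\ge2$. Then
$\inf_{L,N}\gap(L,N)>0$ iff $j=2$.
\end{example}

\begin{example}\label{e5}
Define $g$ by $w(k)=k^{-2}/k!$ for $k\in\{4,4^2,4^3,\dots\}$ and $w(k)=1/k!$ otherwise.
Then condition (2) of Theorem \ref{t1} holds, but condition (1) fails.
\end{example}

\section{Reduction to one site}\label{s3}

We will use the discrete Hardy inequality in the following form (see \cite{mic}). Given
positive weights $(b_l)$ and $(c_k)$ on a finite or infinite interval of integers
starting at $k_0$, we have
\begin{equation}\label{hardy}
\sum_{l>k_0}b_l\big(f(l)-f(k_0)\big)^2\le4\Lambda\sum_{k\ge k_0}c_k\big(f(k+1)-f(k)\big)^2,
\quad \Lambda=\sup_i\sum_{k_0\le k\le i<l}\frac{b_l}{c_k}.
\end{equation}

We begin with the dual process. For every $\fz\ge0$, define on sequences indexed by
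$\mathbb Z_+$ the formally adjoint operators
$$(B_\fz v)_k=\sqrt{g(k+1)}\,v_{k+1}-\sqrt\fz\,v_k,\qquad
(B_\fz^*v)_k=\sqrt{g(k)}\,v_{k-1}-\sqrt\fz\,v_k.$$
Norms of sequences are taken in $\ell^2(\mathbb Z_+)$. For finitely supported $v$,
\begin{equation}\label{comm}
\|B_\fz^*v\|^2=\|B_\fz v\|^2+\sum_k\Delta g(k)v_k^2.
\end{equation}
Let $\hat\lz(\fz)$ be the infimum of $\|B_\fz^*v\|^2$ over finitely supported unit
vectors. Clearly $\hat\lz$ is continuous and $\hat\lz(0)\le g(1)$.

\begin{lemma}\label{l1}
Let $\fz>0$ and $Z(\fz)<\infty$. Write $\mu=\mu_\fz$ and $\lz=\lz(\fz)$.
\begin{itemize}
\item[(1)] $\hat\lz(\fz)=\lz$.
\item[(2)] $\lz\le\fz_c-\fz$. Moreover, $\lz>0$ iff $\fz<\fz_*$.
\item[(3)] If $f$ is eventually constant and vanishes on $[0,K]$, then
$D_\fz(f)\ge\lz\,\mu[0,K]\,\mu(f^2)$. If $u\ge0$ has finite support in $[K,\infty)$ and
$0\le\alpha\le\fz$, then $\|B_\alpha^*u\|^2\ge\lz\,\mu[0,K]\,\|u\|^2$.
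\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $B=B_\fz$ and $\omega=\sqrt\mu$, so that $B\omega=0$. For $v=f\omega$, we have
$\|Bv\|^2=D_\fz(f)$ and $\|v^\perp\|^2=\Var_\mu(f)$, where $v^\perp$ is the projection
of $v$ on $\omega^\perp$. In the definition of $\lz$ we may take $f$ finitely supported.
Every finitely supported $u$ equals $Bv$ for a finitely supported $v$. Then
$\|u\|^2=\langle B^*u,v^\perp\rangle$ and $\lz\|v^\perp\|^2\le\|u\|^2$, which gives
$\hat\lz(\fz)\ge\lz$.

Conversely, $B^*$ is injective. Counting dimensions, we see that every finitely
supported $z\in\omega^\perp$ equals $B^*u$ for a finitely supported $u$. Hence
$\hat\lz(\fz)\langle v,z\rangle^2=\hat\lz(\fz)\langle Bv,u\rangle^2\le\|Bv\|^2\|z\|^2$.
Such $z$ are dense in $\omega^\perp$, and so $\lz\ge\hat\lz(\fz)$.

(b) Let $T_k=\mu[k,\infty)$. The indicator of $[k+1,\infty)$ gives
$$\lz T_{k+1}(1-T_{k+1})\le\fz\mu(k)=\fz(T_k-T_{k+1}).$$
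Thus $\fz/\fz_c=\limsup\mu(k)^{1/k}\le\limsup T_{k+1}/T_k\le\fz/(\fz+\lz)$, which is the
first assertion of (2). If $\lz>0$, the same inequality and $1-T_{k+1}\ge\mu(0)$ show
that $T_k/\mu(k)$ is bounded and $\sup_kT_{k+1}/T_k<1$. Therefore
\begin{equation}\label{geom}
\mu(k+j)\le Cq^j\mu(k),\qquad k,j\ge0,
\end{equation}
for some $C$ and $q<1$. This yields $\fz_*\ge\fz/q>\fz$.

Conversely, let $\fz<\fz_*$. There are $n$ and $q<1$ such that
$g(k+1)\cdots g(k+n)\ge(\fz/q)^n$ for all $k$. By \eqref{H},
$g(k)(g(k)+nM)^{n-1}\ge(\fz/q)^n$ for $k\ge n$, so $\inf_{k\ge1}g(k)>0$. Hence
\eqref{geom} holds. Apply \eqref{hardy} with $b_l=\mu(l)$ and $c_k=\fz\mu(k)$. Since
$\Lambda\le C\fz^{-1}\sum_jjq^j$, we obtain $\lz>0$.

(c) If $f=0$ on $[0,K]$, then $\Var_\mu(f)\ge\mu[0,K]\,\mu(f^2)$ by the Cauchy--Schwarz
inequality. This proves the first assertion of (3). For the second, let $f(0)=0$ and
$f(k+1)-f(k)=u_k/\sqrt{\fz\mu(k)}$. Then $v=f\omega\ge0$ satisfies $B_\fz v=u$, and
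$\lz\,\mu[0,K]\,\|v\|^2\le\|u\|^2$ by the first assertion. Since $B_\fz^*u\le B_\alpha^*u$
pointwise, $\|u\|^2=\langle B_\fz^*u,v\rangle\le\|B_\alpha^*u\|\,\|v\|$, and the
conclusion follows.
\end{proof}

By the lemma, $\ul=0$ when $\fz_c<\infty$. Together with the continuity of $\hat\lz$ at
$0$, this shows that in all cases
\begin{equation}\label{ul}
\ul=\inf_{\fz\ge0}\hat\lz(\fz)\le g(1).
\end{equation}

The upper bounds come from the equivalence of ensembles. We include the entropy
argument (cf. \cite{gss}) to make clear that it needs no regularity of $g$.

\begin{lemma}\label{l2}
Assume only $\fz_c>0$. Let $L\to\infty$, $N/L\to\rho\in(0,\infty)$ and $\fz=\Phi(\rho)$.
Then the law of $\eta_1$ under $\nu_{L,N}$ converges to $\mu_\fz$, and
$$\limsup\gap(L,N)\le\lz(\fz).$$
Moreover, $\limsup V(L,N)\le\fz/\sigma^2(\fz)$ if $\rho<\rho_c$, and $V(L,N)\to0$ if
$\rho>\rho_c$.
\end{lemma}

\begin{proof}
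Write $\mu=\mu_\fz$. The measure $\nu_{L,N}$ is $\mu^{\otimes L}$ conditioned on
$\Omega_N$. By superadditivity, the relative entropy of the law of $\eta_1$ with respect
to $\mu$ is at most $-L^{-1}\log\mu^{\otimes L}(\Omega_N)$. We show that this tends to
zero.

For integers $j\ge1$ and $k>\rho$, let $q=(1-t)\mu(\,\cdot\,|[0,j])+t\delta_k$, where
$t\in(0,1)$ is chosen so that $q$ has mean $\rho$. By convexity,
$$\Ent(q|\mu)\le-\log\mu[0,j]-t\log\mu(k).$$
This can be made arbitrarily small. If $\rho\le\rho_c$, fix $k$ and let $j\to\infty$, so
that $t\to0$. If $\rho>\rho_c$, take $j$ large, and use $t\le\rho/k$ and
$\limsup\mu(k)^{1/k}=1$. Since $q$ has finite support and $q_0,q_1>0$, there are
configurations in $\Omega_N$ with entries in this support whose empirical distributions
converge to $q$. Summing over their permutations and using Stirling's formula, we get
$\liminf L^{-1}\log\mu^{\otimes L}(\Omega_N)\ge-\Ent(q|\mu)$. This proves the convergence.

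If $f$ is eventually constant, the Dirichlet form of $f(\eta_1)$ is
$$(1-1/L)\,\nu_{L,N}\big[g(\eta_1)(f(\eta_1)-f(\eta_1-1))^2\big]\longrightarrow D_\fz(f),$$
and its variance tends to $\Var_\mu(f)$. This gives the bound on the gap. Next, the
identity
$$g(1)\,\nu_{L,N}(\eta_1=1)=\nu_{L,N}(g(\eta_1))\,\nu_{L,N-1}(\eta_1=0)$$
shows that $\nu_{L,N}(g(\eta_1))\to\fz$. If $\rho<\rho_c$, Fatou's lemma gives
$\liminf\Var(\eta_1)\ge\sigma^2(\fz)$. If $\rho>\rho_c$, then $\Var(\eta_1)\to\infty$,
because uniform integrability along a subsequence would give $R(\fz_c)=\rho$.
\end{proof}

For the lower bounds we use unnormalized weights. For a function $\psi$ on $\Omega_n$, put
\begin{gather}
\|\psi\|^2=\sum_\eta w(\eta)\psi(\eta)^2,\qquad
W(\psi)=\sum_\eta w(\eta)\Delta g(\eta_1)\psi(\eta)^2,\nonumber\\
D(\psi)=\langle\psi,-\mathscr L\psi\rangle
=\frac1L\sum_{\xi\in\Omega_{n-1}}\sum_{x<y}w(\xi)\big(\psi(\xi+e_x)-\psi(\xi+e_y)\big)^2.
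\label{form}
\end{gather}
The index $(\xi,\{x,y\})$ of a term in \eqref{form} is called an \emph{edge}. Note that
$\gap(L,1)=g(1)$.

\begin{lemma}\label{l3}
For $N\ge2$, $\gap(L,N)$ is at least the infimum of $D(\psi)+W(\psi)$ over the functions
$\psi$ on $\Omega_{N-1}$ with $\|\psi\|=1$.
\end{lemma}

\begin{proof}
Let $\tau_xf(\zeta)=f(\zeta+e_x)$. Its adjoint is $\tau_x^*F(\eta)=g(\eta_x)F(\eta-e_x)$,
and
\begin{equation}\label{ccr}
\tau_x\tau_y^*-\tau_y^*\tau_x=\mathbf 1_{\{x=y\}}\Delta g(\eta_x).
\end{equation}
Given $f$ on $\Omega_N$, let $F_x=\tau_xf-L^{-1}\sum_y\tau_yf$. Then
$-\mathscr Lf=\sum_x\tau_x^*F_x$ and $D(f)=\sum_x\|F_x\|^2$. By \eqref{ccr},
$$\|\mathscr Lf\|^2=\sum_{x,y}\langle\tau_yF_x,\tau_xF_y\rangle
+\sum_x\langle F_x,\Delta g(\eta_x)F_x\rangle.$$
Fix $\xi\in\Omega_{N-2}$. Let $\Gamma$ be the symmetric matrix $(f(\xi+e_x+e_y))_{x,y}$,
and $\Pi$ the orthogonal projection of $\mathbb R^L$ on the vectors of sum zero. Then
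$\tau_yF_x(\xi)=(\Pi\Gamma)_{xy}$ and
$$\sum_{x,y}(\Pi\Gamma)_{xy}(\Pi\Gamma)_{yx}=\operatorname{tr}\big[(\Pi\Gamma\Pi)^2\big]
=\sum_{x,y}(\Pi\Gamma\Pi)_{xy}^2.$$
The sum of the right-hand side with the weights $w(\xi)$ is $\sum_xD(F_x)$. We have thus
obtained the Bochner identity in the form
$$\|\mathscr Lf\|^2=\sum_x\big[D(F_x)+\langle F_x,\Delta g(\eta_x)F_x\rangle\big].$$
For an eigenfunction belonging to the gap, the left-hand side equals
$\gap(L,N)\sum_x\|F_x\|^2$. The lemma follows by the symmetry of the sites.
\end{proof}

The next lemma turns the sites $2,\dots,L$ into a reservoir. For $1\le K\le\infty$, let
$S_K(\psi)$ be the part of \eqref{form} coming from the edges $(\xi,\{1,y\})$ with
$\xi_y<K$. Define
$$p(\eta)=\frac1L\#\{y\ge2:\eta_y<K\},\qquad
s(\eta)=\frac1L\sum_{y\ge2:\ \eta_y\le K}g(\eta_y).$$
The \emph{profile} of $\psi$ is the sequence $v_k=\|\psi\mathbf 1_{\{\eta_1=k\}}\|$. We
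have $\|v\|=\|\psi\|$, and \eqref{comm} becomes
\begin{equation}\label{key}
\|B_\fz v\|^2+W(\psi)=\|B_\fz^*v\|^2.
\end{equation}

\begin{lemma}\label{l4}
Suppose that $p(\eta)\ge p_0>0$ and $\big|\sqrt{s(\eta)/p(\eta')}-\sqrt\fz\,\big|\le\delta$
for all $\eta,\eta'$ in the support of $\psi$. Then
$\|B_\fz v\|\le\sqrt{S_K(\psi)/p_0}+\delta\|\psi\|$.
\end{lemma}

\begin{proof}
Assume $\psi\ne0$. Summing over the edges of $S_K$ with $\xi_1=k$, we have
\begin{align*}
\frac1L\sum w(\xi)\psi(\xi+e_1)^2&=g(k+1)\sum_{\eta_1=k+1}w\,p\,\psi^2=:g(k+1)\,\bar p_kv_{k+1}^2,\\
\frac1L\sum w(\xi)\psi(\xi+e_y)^2&=\sum_{\eta_1=k}w\,s\,\psi^2=:\bar s_kv_k^2.
\end{align*}
Here $\bar p_k$ and $\bar s_k$ are averages of values taken by $p$ and $s$ on the support
of $\psi$ (any such value is used if $v_{k+1}$ or $v_k$ vanishes). By the triangle
inequality for each $k$,
$$S_K(\psi)\ge p_0\sum_k\Big(\sqrt{g(k+1)}\,v_{k+1}-\sqrt{\bar s_k/\bar p_k}\;v_k\Big)^2.$$
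Since $|\sqrt{\bar s_k/\bar p_k}-\sqrt\fz|\le\delta$, the lemma follows.
\end{proof}

Finally, we record an elementary fact. Let $X,S,a,\delta\ge0$, $W\ge-M$ and $0<p_0\le1$.
If $X+W\ge a$ and $\sqrt X\le\sqrt{S/p_0}+\delta$, then
\begin{equation}\label{elem}
S+W\ge a-(1-p_0)(a+M)-2p_0\delta\sqrt{a+M}.
\end{equation}
Indeed, $Y=(a-W)_+$ satisfies $Y\le X$, $Y\le a+M$ and $Y+W\ge a$, while
$S\ge p_0(\sqrt Y-\delta)_+^2\ge p_0(Y-2\delta\sqrt Y)$.

\section{Proof of Theorem \ref{t3}}\label{s4}

The two inequalities are clear for $N=1$, by $\gap(L,1)=g(1)$ and \eqref{ul}. Let $N\ge2$,
and let $\psi$ be a function on $\Omega_{N-1}$ with $\|\psi\|=1$. By Lemma \ref{l3}, it
suffices to bound $S(\psi)+W(\psi)$ from below, where $S=S_\infty\le D$.

(a) Let $|\Delta g|\le M$. With $K=\infty$, we have $p=1-1/L$, and $s/p$ equals
$$\bar g(\eta)=\frac1{L-1}\sum_{y\ge2}g(\eta_y).$$
We localize in $\sqrt{\bar g}$. For $\delta>0$, let
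$\chi(t)=\delta^{-1/2}\cos(\pi t/2\delta)\mathbf 1_{\{|t|\le\delta\}}$. In $L^2(\mathbb R)$
we have $\|\chi\|_2=1$ and $\|\chi'\|_2=\pi/2\delta$. For $t\in\mathbb R$, let
$\psi_t=\psi\,\chi(\sqrt{\bar g}-t)$, with profile $v^t$, and let $\fz_t=(t_+)^2$. Put
$X=\int\|B_{\fz_t}v^t\|^2\,dt$. Since $\int\psi_t^2\,dt=\psi^2$, \eqref{key} and \eqref{ul}
give $X+W(\psi)\ge\ul$. On the support of $\psi_t$ we have
$|\sqrt{\bar g}-\sqrt{\fz_t}|\le\delta$. Hence, by Lemma \ref{l4} and Minkowski's
inequality,
$$\sqrt X\le\Big(\frac1p\int S(\psi_t)\,dt\Big)^{1/2}+\delta.$$

Consider an edge with endpoints $\eta'=\xi+e_1$ and $\eta=\xi+e_y$. Then $\bar g(\eta)>0$
and
$$\big|\sqrt{\bar g(\eta')}-\sqrt{\bar g(\eta)}\,\big|\le\frac{M}{(L-1)\sqrt{\bar g(\eta)}}.$$
It follows that
$$\Big(\int\big(\psi_t(\eta')-\psi_t(\eta)\big)^2dt\Big)^{1/2}
\le|\psi(\eta')-\psi(\eta)|+\frac{\pi M}{2\delta(L-1)}\,\frac{|\psi(\eta)|}{\sqrt{\bar g(\eta)}}.$$
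Because $w(\xi)=w(\eta)g(\eta_y)$, the sum of $(pL)^{-1}w(\xi)\psi(\eta)^2/\bar g(\eta)$
over the edges of $S$ is at most $\|\psi\|^2=1$. Therefore
$$\sqrt X\le\sqrt{S(\psi)/p}+\delta+\frac{\pi M}{2\delta(L-1)}.$$
For the best $\delta$, the last two terms add up to $\sqrt{2\pi M/(L-1)}$. Since
$\ul\le g(1)\le M$, inequality \eqref{elem} gives
$$S(\psi)+W(\psi)\ge\ul-\frac{2M}L-\frac{4\sqrt\pi\,M\sqrt{L-1}}L\ge\ul-\frac{9M}{\sqrt L}.$$
By Lemma \ref{l2}, $\limsup_L\inf_N\gap(L,N)\le\lz(\fz)$ for every $\fz\in(0,\fz_c)$. This
completes the proof of part (1).

(b) Let $g$ be nondecreasing, so that $W\ge0$, and put $\gamma=\min_{n\le N}\gap(2,n)$. We
have
$$S(\psi)+W(\psi)\ge\frac1{2(L-1)}\sum_{y\ge2}\big[\|(\tau_1-\tau_y)\psi\|^2+W(\psi)\big].$$
In each term we freeze the sites other than $1$ and $y$. It is then enough to prove, for
two sites with $j\le N-1$ particles and $\nabla=\tau_1-\tau_2$, that every function $f$
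satisfies
\begin{equation}\label{two}
Q:=\|\nabla f\|^2+W(f)\ge\frac\gamma4\|f\|^2.
\end{equation}
For $j=0$ this follows from $g(1)\ge\gamma$. Let $j\ge1$. We may assume that $f\ge0$.

On two sites, $-\mathscr L=\frac12\nabla^*\nabla$. The operator $\nabla$ maps the functions
on $\Omega_{j+1}$ onto those on $\Omega_j$, and its kernel consists of the constants. So,
by \eqref{ccr},
$$\nabla^*\nabla+\Delta g(\eta_1)+\Delta g(\eta_2)=\nabla\nabla^*\ge2\gamma
\qquad\text{on }\Omega_j.$$
Let $\check f(\eta_1,\eta_2)=f(\eta_2,\eta_1)$ and $h=\min(f,\check f)$. Then $h$ is
symmetric, $\|\nabla h\|^2\le2\|\nabla f\|^2$ and $W(h)\le W(f)$. The last display thus
gives $\gamma\|h\|^2\le Q$. On the other hand,
$$\|f-h\|^2=\tfrac12\|f-\check f\|^2\le2\min_{c\in\mathbb R}\|f-c\|^2
\le\|\nabla f\|^2/\gamma\le Q/\gamma.$$
Hence $\|f\|\le2\sqrt{Q/\gamma}$, which is \eqref{two}.\qed

\section{Proof of Theorem \ref{t1}}\label{s5}

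In this section, $C$ denotes a finite constant which depends only on $g$ and may change
from line to line. We may assume that $M\ge1$.

(a) \emph{Condition (1) implies (2).} By \eqref{HS}, $\gamma:=\inf_{L,N}V(L,N)>0$. Lemma
\ref{l2} shows that $\rho_c=\infty$ and $\sigma^2(\fz)\le\fz/\gamma$ on $(0,\fz_c)$. Then
$R'\le1/\gamma$, and so $\fz_c=\infty$.

(b) \emph{Comparison with a monotone rate.} Assume (2) or (3). In the second case, taking
$k=0$ in \eqref{crit} shows that $g(l)\to\infty$. So in both cases $\fz_c=\infty$, that is,
$k^{-1}\log w(k)\to-\infty$. Let $\log\tilde w$ be the least concave majorant of $\log w$.
It agrees with $\log w$ at $0$ and at infinitely many other points, and it is affine
between consecutive points of contact. The rate $\tilde g(k)=\tilde w(k-1)/\tilde w(k)$ is
nondecreasing. We claim that
\begin{equation}\label{close}
w\le\tilde w\le Cw,\qquad|g-\tilde g|\le C\sqrt{\tilde g}.
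\end{equation}

Let $a<b$ be consecutive points of contact and $d=b-a$. Let $\fz\ge\tilde g(1)$ be the value
of $\tilde g$ on $(a,b]$. Then $\mu=\mu_\fz$ attains its maximum $m$ at both $a$ and $b$.
Let $a<k\le b$. Since $\mu(k-1)\le\mu(b)$, some $j\in[k,b]$ has $g(j)\le\fz$. Since
$\mu(k)\le\mu(a)$, some $j\in(a,k]$ has $g(j)\ge\fz$. By \eqref{H}, it follows that
\begin{equation}\label{Md}
g(b)\le\fz\le g(a+1),\qquad|g(k)-\fz|\le Md\quad(a<k\le b).
\end{equation}
In particular, $\tilde w(k)/w(k)=m/\mu(k)\le(1+Md/\fz)^d$. Thus \eqref{close} will follow
from
\begin{equation}\label{d}
d\le C\sqrt\fz.
\end{equation}

Under (3), apply \eqref{crit} to $k=a+1$ and $l=b$. It gives $c(d-1)\le A\sqrt\fz$, and
hence \eqref{d}. Under (2), Chebyshev's inequality gives $m\,(4\sigma(\fz)+1)\ge3/4$.
Since $\fz$ is bounded away from zero, we get
\begin{equation}\label{cheb}
\sigma^2(\fz)/m\le C\fz^{3/2}.
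\end{equation}
Let $r=\min\{d/4,\fz/(2Md)\}$. By \eqref{Md}, $\mu(a+j)\ge m/2$ and $\mu(b-j)\ge m/2$ for
the integers $0\le j\le r$. These two groups of points are at distance at least $d/2$, so
one of them is at distance at least $d/4$ from the mean. Hence
$\sigma^2(\fz)\ge d^2rm/32$. By \eqref{cheb}, $\min\{d^3,d\fz\}\le C\fz^{3/2}$, which again
gives \eqref{d}.

By \eqref{close}, $g/\tilde g$ is bounded above and below, and so is
$\mu_\fz/\tilde\mu_\fz$, uniformly in $\fz$. Consequently each of (2) and (3) holds for $g$
iff it holds for $\tilde g$.

(c) \emph{Conditions (2) and (3) for a nondecreasing rate.} Let $g$ be nondecreasing, and
consider the following property:
\begin{itemize}
\item[$(*)$] there is $C_0$ such that for every $k\ge1$ one can find an integer $\ell\ge1$
with $\ell^2\le C_0\,g(k)$ and $g(k+1)\cdots g(k+\ell)\ge2g(k)^\ell$.
\end{itemize}
We show that $(2)\Rightarrow(*)\Leftrightarrow(3)$. Write $\fz=g(k)\ge g(1)$.

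Assume (2). The measure $\mu_\fz$ attains its maximum $m$ at $k$. Let $\ell$ be the first
positive integer with $\mu_\fz(k+\ell)\le m/2$. The points $k,\dots,k+\ell-1$ show that
$\sigma^2(\fz)\ge m\ell(\ell^2-1)/24$. Estimate \eqref{cheb} holds here too, and $(*)$
follows.

Assume $(*)$. Then $g(k+\ell)\ge2^{1/\ell}g(k)\ge g(k)+c\ell$ with $c=(\log2)/C_0$. Given
$l\ge k\ge1$, repeat this step starting from $k$, and let $k'$ be the last point reached
which does not exceed $l$. Then $g(l)\ge g(k')\ge g(k)+c(k'-k)$ and
$l-k'\le\sqrt{C_0g(l)}$. This proves \eqref{crit} for $k\ge1$. The case $k=0$ follows by
enlarging $A$.

Assume (3), and let $j$ be the least integer with $j\ge\max\{4A/c,\sqrt{2/c}\}\sqrt\fz$.
Either $g(k+j)\ge4\fz$, or $g(k+j)\ge\fz+cj-2A\sqrt\fz\ge\fz+cj/2$. In both cases
$(g(k+j)/\fz)^j\ge2$. So $(*)$ holds with $\ell=2j$.

Together with (b), this proves $(2)\Rightarrow(3)$ for every rate in the theorem.

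(d) \emph{Property $(*)$ implies (1) for a nondecreasing rate.} By Theorem \ref{t3}\,(2), it
suffices to bound $\gap(2,n)$ for $n\ge2$. In the variable $k=\eta_1$,
$$\|f\|^2=\sum_lb_lf(l)^2,\qquad 2D(f)=\sum_kc_k\big(f(k+1)-f(k)\big)^2,$$
where $b_l=w(l)w(n-l)$ and $c_k=w(k)w(n-1-k)$. Let $k_0=\lfloor n/2\rfloor$, $\fz=g(k_0)$,
and take $\ell$ from $(*)$ at $k_0$. If $k_0\le k<l\le n$, then $n-1-k\le k_0$, and
monotonicity gives
$$\frac{b_l}{c_k}\le\frac{w(l)}{w(k)}\,\fz^{l-1-k}\le\frac1\fz\,2^{-\lfloor(l-k)/\ell\rfloor}.$$
Thus in \eqref{hardy} we have
$\Lambda\le\fz^{-1}\sum_jj\,2^{-\lfloor j/\ell\rfloor}\le4\ell^2/\fz\le4C_0$. By the
reflection $k\mapsto n-k$ and $n-k_0\ge k_0$, the same bound holds to the left of $k_0$.
Hence $\|f-f(k_0)\|^2\le32C_0D(f)$, and $\gap(2,n)\ge1/(32C_0)$.

(e) \emph{Condition (3) implies (1).} By (b)--(d), the gaps for the rate $\tilde g$ are
bounded below by some $\gamma>0$. If $g$ is nondecreasing, then $g=\tilde g$ and we are
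done. Let $g$ be Lipschitz. Lemma \ref{l2} gives $\tilde\lz(\fz)\ge\gamma$ for all $\fz>0$.
The unnormalized Dirichlet forms and norms depend on the rate only through the weights,
see \eqref{form}. Writing each variance as a minimum over constants, we obtain from
$w\le\tilde w\le Cw$ that
$$\ul\ge\gamma/C,\qquad\gap(L,N)\ge C^{-L}\gamma.$$
The first bound and Theorem \ref{t3}\,(1) cover all large $L$. The second covers the
remaining ones.\qed

\section{Proof of Theorem \ref{t2}}\label{s6}

The upper bound in part (1) is contained in Lemma \ref{l2}. Part (2) follows from part (1)
and Lemma \ref{l1}\,(2), which also gives $\lz(\Phi(\rho))=0$ for $\rho\ge\rho_c$. It
remains to prove the lower bound when $\rho<\rho_c$ and $\lz:=\lz(\fz)>0$, where
$\fz=\Phi(\rho)$.

For $\eta\in\Omega_{N-1}$, let $t(\eta)=\eta_1/L$ and $m_k(\eta)=L^{-1}\#\{x:\eta_x=k\}$.
Let $\mathscr X$ be the set of pairs $(t,q)$, where $t\in[0,\rho]$ and $q$ is a probability
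on $\mathbb Z_+$ with mean at most $\rho$. This set is compact for pointwise convergence.
It contains every limit point of $(t(\eta),m(\eta))$ as $L\to\infty$. For
$(t,q)\in\mathscr X$, put
$$U(t,q,K,r)=\Big\{\eta:\ |t(\eta)-t|<r,\ \max_{k\le K}|m_k(\eta)-q_k|<r\Big\}.$$
Let $D_K$ be the part of \eqref{form} coming from the edges with $\min(\xi_x,\xi_y)<K$.

\begin{lemma}\label{l5}
For every $(t,q)\in\mathscr X$ and $\vz>0$, there are $K<\infty$ and $r>0$ such that
$$D_K(\psi)+W(\psi)\ge(\lz-\vz)\|\psi\|^2$$
for all large $L$ and all $\psi$ supported in $U=U(t,q,K,r)$.
\end{lemma}

\begin{proof}
Let $\|\psi\|=1$, and let $v$ be the profile of $\psi$. We write $o(1)$ for a quantity which
tends to zero, uniformly in $\psi$ and in $\eta\in U$, when $L\to\infty$, then $r\to0$, and
then $K\to\infty$.

(a) Suppose that $q$ is not of the form $\mu_\alpha$ with $\alpha\ge0$. Then there are
$j\ne k$ such that
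$$g(j+1)q_{j+1}q_k\ne g(k+1)q_{k+1}q_j.$$
Indeed, otherwise we could fix $k$ with $q_k>0$ and obtain $g(j+1)q_{j+1}=\alpha q_j$ for
all $j$. Take $K>\max(j,k)$, and sum over the edges with $\xi_x=j$ and $\xi_y=k$:
\begin{align*}
L^{-1}\sum w(\xi)\psi(\xi+e_x)^2&=L\big(g(j+1)q_{j+1}q_k+o(1)\big),\\
L^{-1}\sum w(\xi)\psi(\xi+e_y)^2&=L\big(g(k+1)q_{k+1}q_j+o(1)\big).
\end{align*}
By the triangle inequality, $D_K(\psi)\ge(c-o(1))L$ for some $c>0$. Since $W(\psi)\ge-M$,
the lemma holds in this case.

(b) From now on $q=\mu_\alpha$. As its mean is at most $\rho$, we have $\alpha\le\fz$. On
$U$ we have $p=1+o(1)$ and $s=\alpha+o(1)$, because
$\sum_{k\le K}g(k)\mu_\alpha(k)=\alpha\,\mu_\alpha[0,K-1]$. Lemma \ref{l4}, \eqref{key} and
\eqref{elem} now give
\begin{equation}\label{site}
S_K(\psi)+W(\psi)\ge\min\big\{\lz,\|B_\alpha^*v\|^2\big\}-o(1).
\end{equation}
If $\alpha=\fz$, the minimum equals $\lz$ by Lemma \ref{l1}\,(1). If $t>0$, then $v$ is
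supported in $[K,\infty)$ for $r<t$ and large $L$, and the minimum is $\lz-o(1)$ by Lemma
\ref{l1}\,(3). Since $S_K\le D_K$, both cases are settled.

(c) There remains the case $\alpha<\fz$, $t=0$. Here \eqref{site} gives
$S_K(\psi)+W(\psi)\ge-o(1)$. The required energy will come from the highly occupied sites,
which carry the missing density $\beta=\rho-R(\alpha)>0$. On $U$,
\begin{equation}\label{mass}
\sum_{x\ge2}(\eta_x-K)_+\ge N-1-\eta_1-\sum_x\min(\eta_x,K)\ge(\beta-o(1))L.
\end{equation}
Let $T(\psi)$ be the part of \eqref{form} coming from the edges with $x,y\ge2$ and
$\xi_y<K\le\xi_x$. Then $S_K+T\le D_K$. Fix $\theta>1$ with $\theta\alpha<\fz$ and
$\fz(1-1/\theta)<\vz/2$. It suffices to show that
\begin{equation}\label{goal}
T(\psi)\ge\lz-\fz(1-1/\theta)-o(1).
\end{equation}

Let $G$ be the generator associated with $T$. It has two kinds of moves between distinct
sites $x,y\ge2$. A particle goes from $x$ to $y$ at rate $g(\eta_x)/L$ if
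$\eta_y<K<\eta_x$, and from $y$ to $x$ at rate $g(\eta_y)/L$ if $\eta_y\le K\le\eta_x$. For
every $H\ge0$ which is positive on $U$, we have the ground state inequality
\begin{equation}\label{gs}
T(\psi)\ge\sum_{\eta\in U}w(\eta)\psi(\eta)^2\,\frac{-GH(\eta)}{H(\eta)}.
\end{equation}
Indeed, on each edge the square of the increment of $\psi$ is at least the product of the
increments of $\psi^2/H$ and $H$, where $\psi^2/H=0$ outside $U$.

To construct $H$, consider the birth--death process with rates $\fz$ and $g(k)$, killed at
$K$ and reflected at $N$. Let $u$ be its positive principal eigenfunction, extended by $0$
on $[0,K]$ and by $u(N)$ beyond $N$:
$$g(k)\big(u(k)-u(k-1)\big)-\fz\big(u(k+1)-u(k)\big)=\kappa u(k),\qquad K<k\le N.$$
Summation gives $\mu_\fz(k)g(k)(u(k)-u(k-1))=\kappa\sum_{j=k}^N\mu_\fz(j)u(j)$, so $u$ is
nondecreasing. Also $D_\fz(u)\le\kappa\mu_\fz(u^2)$, and therefore
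$\kappa\ge\lz\,\mu_\fz[0,K]$ by Lemma \ref{l1}\,(3). The function $h(k)=\theta^ku(k)$ is
nondecreasing, and for $K<k\le N$ it satisfies
$$g(k)\big(h(k)-h(k-1)\big)-\frac\fz\theta\big(h(k+1)-h(k)\big)
\ge\big[\kappa-\fz(1-1/\theta)\big]h(k).$$

Put $H(\eta)=\sum_{x\ge2}h(\eta_x)$. Under $G$, a site with $\eta_x>K$ loses a particle at
rate $p\,g(\eta_x)$ and gains one at rate $s$. A site with $\eta_x=K$ gains one at rate at
most $s$. No other change of an occupation number affects $H$. Since $s/p=\alpha+o(1)$, we
may assume that $s\le p\fz/\theta$ on $U$. Thus, on $U$,
$$-GH\ge p\big[\kappa-\fz(1-1/\theta)\big]H-\fz\,h(K+1)\,L\,m_K(\eta).$$
From $\theta^{j-1}\ge(1-1/\theta)j$ and \eqref{mass}, we get
$$H\ge h(K+1)(1-1/\theta)(\beta-o(1))L.$$
Since $m_K(\eta)=o(1)$, it follows that $-GH/H\ge\lz-\fz(1-1/\theta)-o(1)$ on $U$. By
\eqref{gs}, this proves \eqref{goal}.
\end{proof}

We now put the local estimates together. Fix $\vz\in(0,\lz)$. By compactness, finitely many
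of the neighborhoods given by Lemma \ref{l5}, with parameters $(t_j,q^j,K_j,r_j)$, cover
$\mathscr X$. Let
$$d_j(\eta)=\Big(r_j-\max\Big\{|t(\eta)-t_j|,\ \max_{k\le K_j}|m_k(\eta)-q_k^j|\Big\}\Big)_+.$$
These are continuous functions of $(t(\eta),m(\eta))$ with no common zero in $\mathscr X$.
So $\sum_jd_j^2$ is bounded away from zero on $\Omega_{N-1}$, uniformly for large $L$.
Define $\chi_j=d_j/(\sum_id_i^2)^{1/2}$. Then $\sum_j\chi_j^2=1$, and the vector $(\chi_j)$
changes by at most $C/L$ along an edge, where $C$ does not depend on $L$.

Let $K=\max_jK_j$, $\|\psi\|=1$ and $X=\sum_jD_K(\chi_j\psi)$. By Lemma \ref{l5},
$X+W(\psi)\ge\lz-\vz$ for large $L$. On each edge of $D_K$, name the sites so that
$\xi_y<K$, and write $\eta'=\xi+e_x$, $\eta=\xi+e_y$. Then
$$\Big(\sum_j\big(\chi_j\psi(\eta')-\chi_j\psi(\eta)\big)^2\Big)^{1/2}
\le|\psi(\eta')-\psi(\eta)|+\frac CL|\psi(\eta)|.$$
The sum of $L^{-1}w(\xi)\psi(\eta)^2$ over these edges is at most $L\max_{k\le K}g(k)$.
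Hence
$$\sqrt X\le\sqrt{D(\psi)}+C\Big(\frac1L\max_{k\le K}g(k)\Big)^{1/2}.$$
By \eqref{elem} with $p_0=1$, we have $D(\psi)+W(\psi)\ge\lz-\vz-O(L^{-1/2})$, uniformly in
$\psi$. Lemma \ref{l3} gives $\liminf\gap(L,N)\ge\lz-\vz$, and $\vz$ is arbitrary.\qed

\section{Proofs of Corollary \ref{c1} and Examples \ref{e1}--\ref{e5}}\label{s7}

\noindent{\bf Proof of Corollary \ref{c1}}.\ \ In part (1), sufficiency follows from Theorem
\ref{t1} and \eqref{HS}. For necessity, \eqref{HS} bounds $V(L,N)$ below for all $N$ and
infinitely many $L$. This is enough for the argument in \S\ref{s5}\,(a), so condition (2) of
Theorem \ref{t1} holds. The first two assertions of part (2) follow from \eqref{HS}, Theorem
\ref{t2} and Lemma \ref{l2}. For the last one, use the test function $f(\eta_1)$ of Lemma
\ref{l2}. The factor $1-1/L$ in its Dirichlet form becomes $1-P_L(1,1)\le1$, and so
$\limsup\gap_{P_L}(N)\le\lz(\Phi(\rho))$.\qed
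\medskip

\noindent{\bf Proof of Example \ref{e1}}.\ \ Here $\fz_c=1$. Since $g\ge1$ on the positive
integers, $\|B_\fz^*v\|\ge(1-\sqrt\fz)\|v\|$ for $\fz\le1$. The indicators of $[n,2n]$ attain
this bound as $n\to\infty$. By Lemma \ref{l1}\,(1), $\lz(\fz)=(1-\sqrt\fz)^2$. For constant
rates, $\mu_\fz$ is geometric and $\Phi(\rho)=\rho/(1+\rho)$.\qed
\medskip

\noindent{\bf Proof of Example \ref{e2}}.\ \ The set $\{g=1\}$ has density zero, so $\fz_c=2$.
Since $Z(2)=\infty$, we have $\rho_c=\infty$. The same set contains arbitrarily long
intervals, so $\fz_*=1$. Now apply Theorem \ref{t2}\,(2).\qed
\medskip

\noindent{\bf Proof of Example \ref{e3}}.\ \ We have
$g'(x)=1+b(1-\alpha)\cos x^{1-\alpha}+o(1)$ as $x\to\infty$. Thus $g$ is Lipschitz, and it
decreases on intervals of length of order $k^\alpha$ around arbitrarily large $k$. As
$g(k)=O(k)$, this excludes \eqref{crit} when $\alpha>1/2$. If $\alpha\le1/2$, then
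$g(l)\ge l$ and $g(l)-g(k)\ge l-k-2b\sqrt{g(l)}$.\qed
\medskip

\noindent{\bf Proof of Example \ref{e4}}.\ \ For $j=2$, we have $g(k)\le k\le g(k)+2\sqrt{g(k)}$,
which gives \eqref{crit}. For $j\ge3$, the rate is constant on intervals of length of order
$g^{1-1/j}$, and \eqref{crit} fails.\qed
\medskip

\noindent{\bf Proof of Example \ref{e5}}.\ \ Every Poisson law gives mass at least $1/2$ to the
set consisting of $0$ and the odd integers. Hence $\mu_\fz$ is at most twice the Poisson law
of mean $\fz$, and $\sigma^2(\fz)\le2\fz$. For $\fz=4^j$, the indicator $f$ of $(4^j,\infty)$
has $D_\fz(f)\le2\cdot4^{-j}$, while $\Var_{\mu_\fz}(f)\to1/4$. So $\lz(4^j)\to0$, and Lemma
\ref{l2} gives $\inf_{L,N}\gap(L,N)=0$.\qed

\end{document}
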